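\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\LG}{\mathrm{LG}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\ot}{\otimes}

\begin{document}

\centerline{\Large\bf Infinitely many knots with the same}
\smallskip
\centerline{\Large\bf Links--Gould polynomial}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Infinite families of knots with a common Homfly polynomial were found by Kanenobu in 1986. The Links--Gould polynomial separates his knots, and the families previously known to share it are all finite. We show that every concordance class contains infinitely many hyperbolic knots, of different volumes, with the same Links--Gould polynomial. These knots also share their Homfly polynomial and their Khovanov and knot Floer homology mod $2$.

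The proof depends on a module over quantum $sl(2|1)$ for which the pure $4$-braids act on invariant vectors by triangular matrices.
\end{abstract}

\section{Introduction}

One step in this paper resembles an argument of Morton \cite{Morton} about mutant knots. He splits the tensor square of a quantum group module by the eigenvalues of a twist. His symmetric tangles respect the splitting, and when the resulting spaces of highest weight vectors have dimension at most $1$ the tangles are forced to commute, although they need not commute up to isotopy. We are concerned here with a question of finiteness: can infinitely many knots have the same Links--Gould polynomial?

For the Homfly polynomial the corresponding question was answered by Kanenobu \cite{Kanenobu}, who put opposite twists into two places in a knot. Infinite families have since been found for Khovanov homology \cite{Watson}, for knot Floer homology \cite{HeddenWatson,Wang}, and for the Homfly and $Q$ polynomials together \cite{KanenobuII}; see also \cite{Matsushima}. Kanenobu's construction exploits the fact that, for the Homfly polynomial, the tangles with four ends span a space of dimension $2$.

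For the Links--Gould polynomial $\LG$, \cite{LinksGould,DKL}, this space has dimension $3$, and Ishii \cite{IshiiKobe} showed that $\LG$ separates Kanenobu's knots. It also separates the prime knots with at most $11$ crossings, up to mutation, \cite{DeWitLinks}. In the other direction, the best result that I know is that of Ishii and Kanenobu \cite{IshiiKanenobu}, who gave arbitrarily large finite sets of $2$-bridge knots with the same $\LG$. No such set can be infinite, since $\LG$ determines the Alexander polynomial, \cite{IshiiPJM}, and hence the determinant. Nor will mutation give an infinite set of hyperbolic examples, since it preserves volume, \cite{Ruberman}.

Our main result, corollary \ref{main}, is that \emph{for any knot $J$ there are infinitely many hyperbolic knots concordant to $J$ which all have the same Links--Gould polynomial}. Their volumes are different, so no two of them are mutants. In theorem \ref{others} we show that the same knots defeat several other invariants at once.

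The knots are band sums with two bands, which are twisted in opposite senses as in Kanenobu's examples. Each band carries the module $V\ot V^*$, where $V$ is the $4$-dimensional module which defines $\LG$. The twist splits this module into two summands $P$ and $A$, and the difficulty is to remove the terms in which the two bands carry different summands. The module $P$ is not semisimple, so in place of Morton's direct sum of $1$-dimensional spaces we find a flag with $1$-dimensional quotients. Pure braids commute on the quotients, and their iterated commutators are then invisible to a band coloured by $P$. We use these commutators to tie each band through the end of the other. The resulting knots are told apart by results of Myers \cite{Myers} and of Scharlemann and Wu \cite{SW} on hyperbolic $3$-manifolds.

\section{Shared invariants of twisted band sums}

\subsection{Band sums}\label{construction}

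Let $J$ be an oriented knot in $S^3$. Take disjoint discs $D_1,D_2$ in its complement, with oriented boundaries $L_1,L_2$. Join $L_i$ to $J$ by an arc $e_i$, so that $e_1$ and $e_2$ are disjoint and their interiors miss $J\cup D_1\cup D_2$. This gives a trivalent graph
\[ G_0=J\cup L_1\cup L_2\cup e_1\cup e_2 .\]

Next take disjoint arcs $\tau_1,\tau_2$, where $\tau_i$ has both ends in the interior of $e_i$ and meets $G_0$ nowhere else. The one restriction on them is that
\begin{equation}\label{avoid}
\tau_1\cap D_1=\emptyset,\qquad \tau_2\cap D_2=\emptyset .
\end{equation}
Thus $\tau_1$ is free to pass through $D_2$, and $\tau_2$ through $D_1$.

A thin neighbourhood $N_i$ of $\tau_i$ is a ball which misses $D_i$ and meets $G_0$ in two short pieces of $e_i$. We identify it with a box containing the trivial tangle $U$, which has four ends on the top of the box, joined in the pairs $1,2$ and $3,4$ by two cups. For a $4$-braid $\beta$ write $\beta U$ for the rational tangle given by placing $\beta$ on top of $U$.

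Let $\Gamma$ be the group of pure $4$-braids generated by $\sigma_1^2$ and $\sigma_2^2$. It is free of rank $2$. Its derived series is written $\Gamma^{(0)}=\Gamma$, $\Gamma^{(d+1)}=[\Gamma^{(d)},\Gamma^{(d)}]$, and every term of this series is infinite. For $\beta_1,\beta_2\in\Gamma$ let $G(\beta_1,\beta_2)$ be the graph given from $G_0$ by putting $\beta_iU$ in place of $U$ in $N_i$. Because the braids are pure, the only effect is to change the routes of the edges $e_1$ and $e_2$, and we keep the same names for them.

Thicken $e_1$ and $e_2$ in $G_0$ to bands which respect the orientations of $J$, $L_1$ and $L_2$ and lie flat in the two boxes. In $G(\beta_1,\beta_2)$ let the bands follow the strings of $\beta_iU$, again lying flat. Add $m$ right-handed full twists to the first band and $n$ to the second, outside the boxes. The band sum of $J$, $L_1$ and $L_2$ is then an oriented knot
\[ K_{m,n}=K_{m,n}(\beta_1,\beta_2). \]
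It is concordant to $J$, since $L_1\cup L_2$ is an unlink split from $J$. Note also that $K_{m,n}(1,1)=J$.

\begin{theorem}\label{shared}
If $\beta_1,\beta_2\in\Gamma^{(6)}$ then $\LG(K_{m,n})$ depends only on $m+n$. More exactly,
\[ \LG(K_{m,n})-\LG(J)=\lambda^{m+n}\bigl(\LG(K_{0,0})-\LG(J)\bigr), \]
where $\lambda$ is a fixed monomial.
\end{theorem}

Before the proof we collect the facts that we need about quantum $sl(2|1)$.

\subsection{Quantum invariants}\label{quantum}

Fix complex numbers $h$ and $\alpha$ for which $q=e^h$ and $q^\alpha=e^{h\alpha}$ are algebraically independent. We work with finite dimensional weight modules over $sl(2|1)_q$, and with even homomorphisms. These form a ribbon category, so that ribbon graphs coloured by modules determine homomorphisms as in \cite{Turaev}. We write $I$ for the trivial module and $\theta_M$ for the twist on a module $M$. The following facts are standard; accounts of this representation theory are given in \cite{GP,MarinWagner,GHKKW}.

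\begin{enumerate}
\item A simple module is determined up to parity by its highest weight $(a_1,a_2)$. The character of a module therefore determines its composition factors, up to parity. We write characters in terms of $x=e^{(1,0)}$ and $y=e^{(-1,1)}$, which correspond to the two negative odd roots.

\item If $a_2(a_1+a_2+1)\ne0$ then the simple module of highest weight $(a_1,a_2)$ has character
\[ e^{(a_1,a_2)}(1+x)(1+y)\bigl(1+y/x+\cdots+(y/x)^{a_1}\bigr). \]

\item On any simple module the twist is the scalar $q^{\pm2a_2(a_1+a_2+1)}$, where the sign is fixed by the choice of conventions.

\item The vector module $E$ is simple, with highest weight $(1,0)$ and character $x+y+xy$. Its dual has highest weight $(0,-1)$. The module $E\ot E$ is the sum of two simple modules, of dimensions $4$ and $5$. The quantum dimension $\delta$ of $E$ is $\pm1$, according to the choice of parity.
\end{enumerate}

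Let $V$ be the $4$-dimensional simple module of highest weight $(0,\alpha)$. Cut open a zero-framed knot $K$ to a tangle with one string, and colour it by $V$. The resulting endomorphism of $V$ is a scalar, and this scalar is $\LG(K)$. It is a Laurent polynomial in $q$ and $q^\alpha$, which is determined by its value because of our choice of $h$ and $\alpha$.

The decomposition in the next lemma is known, \cite{AnghelGeer,GHKKW}. We derive it here since we need the composition factors.

\begin{lemma}\label{split}
There is a decomposition $V\ot V^*=P\oplus A$, where $A$ is simple of dimension $8$ and $P$ has composition factors $I,I,E,E^*$. The twist on $A$ is $\lambda=q^{\pm2}$.
\end{lemma}

\begin{proof}
Let $A$ be the simple module of highest weight $(1,-1)$. By fact 2 we have $\ch A=(x^{-1}+y^{-1})(1+x)(1+y)$, and
\begin{align*}
\ch(V\ot V^*)&=(1+x)(1+y)(1+x^{-1})(1+y^{-1})\\
&=\ch A+2+(x+y+xy)+(x^{-1}+y^{-1}+x^{-1}y^{-1}).
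\end{align*}
A vector of weight $x^iy^j$ in $V\ot V^*$ has the parity of $i+j$, and we fix the parities of $A$ and $E$ by the same rule. The composition factors are then $A,I,I,E,E^*$. By fact 3 the twist is $\lambda\ne1$ on $A$, and is $1$ on each of the others. The two generalised eigenspaces of $\theta_{V\ot V^*}$ give the decomposition.
\end{proof}

\subsection{Invariant vectors}

Write $\Inv(M)=\Hom(I,M)$. A coloured tangle with four ends, all at the top, determines an element of a space $\Inv(M_1\ot M_2\ot M_3\ot M_4)$. Pure $4$-braids act on this space, through automorphisms of the tensor product.

\begin{lemma}\label{small}
Let $M=M_1\ot M_2\ot M_3\ot M_4$, where each $M_i$ is $I$, $E$ or $E^*$. Then either $\dim\Inv(M)\le1$, or $\dim\Inv(M)=2$ and some line in $\Inv(M)$ is preserved by every automorphism of $M$. In particular $\Gamma^{(2)}$ acts trivially on $\Inv(M)$.
\end{lemma}

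\begin{proof}
The braiding gives an isomorphism $M\cong E^{\ot a}\ot(E^*)^{\ot b}$ with $a+b\le4$, so that $\Inv(M)\cong\Hom(E^{\ot b},E^{\ot a})$.

Suppose that $a\ne b$, and let $k\le1$ be the smaller of the two. Then $E^{\ot k}$ is simple and has a weight of total degree $k$ in $x$ and $y$. Every weight of the other tensor power has degree greater than $k$. Hence $E^{\ot k}$ is not one of its composition factors, and $\Inv(M)=0$. If $a=b\le1$ then $\Inv(M)$ has dimension $1$.

In the remaining case we may take $M=E\ot E^*\ot E\ot E^*$. By fact 4 both $\Hom(I,M)$ and $\Hom(M,I)$ have dimension $2$. The two ways of joining the four ends by cups without crossings give a basis of $\Hom(I,M)$, since under the isomorphism with $\End(E\ot E^*)$ they become the identity and a map of rank $1$. In the same way the two diagrams of caps give a basis of $\Hom(M,I)$. Composition pairs these two spaces, with matrix
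\[ \begin{pmatrix}\delta^2&\delta\\ \delta&\delta^2\end{pmatrix}. \]
This matrix has rank $1$, because $\delta=\pm1$. The subspace
\[ \{w\in\Inv(M)\ :\ f\circ w=0\ \mbox{ for all } f\in\Hom(M,I)\} \]
is therefore a line, and it is clearly preserved by every automorphism of $M$.

In each case $\Gamma$ acts by triangular matrices of size at most $2$, and a group of such matrices has trivial second derived subgroup.
\end{proof}

\begin{lemma}\label{invisible}
Let $Q=Q_1\ot Q_2\ot Q_3\ot Q_4$, where each $Q_i$ is $P$ or $P^*$. Then $\Gamma^{(6)}$ acts trivially on $\Inv(Q)$. Hence for $\beta\in\Gamma^{(6)}$ the tangles $\beta U$ and $U$ determine the same homomorphism when both strings are coloured by $P$, whatever their orientations.
\end{lemma}

\begin{proof}
Choose a composition series $0=Q_i^0\subset Q_i^1\subset\cdots\subset Q_i^4=Q_i$ for each $i$. By lemma \ref{split} each quotient $M_i^j=Q_i^j/Q_i^{j-1}$ is $I$, $E$ or $E^*$. Put
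\[ F_r=\sum_{j_1+j_2+j_3+j_4\le r}Q_1^{j_1}\ot Q_2^{j_2}\ot Q_3^{j_3}\ot Q_4^{j_4}. \]
Then $F_r=0$ for $r\le3$, while $F_{16}=Q$ and
\[ F_r/F_{r-1}\cong\bigoplus_{j_1+j_2+j_3+j_4=r}M_1^{j_1}\ot M_2^{j_2}\ot M_3^{j_3}\ot M_4^{j_4}. \]
The action of a pure braid is natural in each of the four modules. It therefore preserves $F_r$, and acts on each summand of $F_r/F_{r-1}$ as the same braid with the corresponding colours.

Write $W_r=\Inv(F_r)$. Since $\Hom(I,-)$ is left exact, $W_r/W_{r-1}$ embeds in $\Inv(F_r/F_{r-1})$, compatibly with the action of $\Gamma$. Lemma \ref{small} then shows that $(g-1)W_r\subset W_{r-1}$ for all $r$ and all $g\in\Gamma^{(2)}$.

For a given $k\ge1$ the elements $g\in\Gamma$ with $(g-1)W_r\subset W_{r-k}$ for all $r$ form a subgroup. The commutator of two such elements $g,g'$ has the same property with $2k$ in place of $k$, because
\[ gg'-g'g=(g-1)(g'-1)-(g'-1)(g-1). \]
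After four steps we find that $(g-1)W_{16}\subset W_0=0$ for $g\in\Gamma^{(6)}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{shared}]
Draw $K_{m,n}$ so that, away from its ends, each band is a flat parallel of its core, with the extra twists drawn as curls in the band. The two edges of a band have opposite orientations, so the crossings along it cancel in the writhe. The writhe is thus independent of $m,n,\beta_1$ and $\beta_2$, and we make it zero by adding curls to $J$. Cut the knot open at a point of $J$ away from the bands.

When the knot is coloured by $V$, each band can be treated as a single framed string coloured by $V\ot V^*$, directed from $L_i$ to $J$. Write the identity of $V\ot V^*$ as the sum of the projections to $P$ and $A$. Homomorphisms slide along strings, so
\begin{equation}\label{four}
\LG(K_{m,n})=\sum_{X,Y\in\{P,A\}}T_{m,n}(X,Y).
\end{equation}
Here $T_{m,n}(X,Y)$ is the scalar given by the graph $G(\beta_1,\beta_2)$ when $e_1$ is coloured by $X$ and $e_2$ by $Y$, with the projections and inclusions at their ends, and with $\theta_X^m$ and $\theta_Y^n$ inserted on these edges.

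Suppose that $X=P$. Both strings in the box $N_1$ belong to $e_1$, so by lemma \ref{invisible} we may calculate $T_{m,n}(P,Y)$ from the graph $G(1,\beta_2)$. This graph agrees with $G_0$ outside $N_2$, and by (\ref{avoid}) it misses the interior of $D_2$. A neighbourhood of $D_2$ is then a ball whose boundary meets the graph in just one point, which lies on $e_2$. The part of the graph in this ball determines a homomorphism $w:I\to Y$.

If $Y=A$ then $w=0$, as $A$ is simple and non-trivial. Hence $T_{m,n}(P,A)=0$. If $Y=P$ we slide $\theta_P^n$ along $e_2$ to the ball. Naturality of the twist gives $\theta_P\circ w=w\circ\theta_I=w$, and so $T_{m,n}(P,P)$ is independent of $n$.

With the roles of the two bands exchanged, the same argument shows that $T_{m,n}(A,P)=0$ and that $T_{m,n}(P,P)$ is independent of $m$. Since $\theta_A=\lambda$, equation (\ref{four}) becomes
\[ \LG(K_{m,n})=T_{0,0}(P,P)+\lambda^{m+n}\,T_{0,0}(A,A). \]

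It remains to identify the first term. Using lemma \ref{invisible} in both boxes, we may calculate it from $G_0$. This graph misses the interiors of both discs, so its other three terms in (\ref{four}) vanish. Thus $T_{0,0}(P,P)=\LG(K_{0,0}(1,1))=\LG(J)$.
\end{proof}

\begin{remark}
The use of a braid in the kernel of a representation to alter a knot without altering its polynomial is a familiar idea; see for example \cite{Bigelow}. Here the braid has only to be invisible for one of the two summands carried by a band, and only on invariant vectors.
\end{remark}

\section{Band sums with different volumes}

Theorem \ref{shared} holds for any arcs $\tau_1,\tau_2$ which satisfy (\ref{avoid}), including choices where all the knots $K_{m,n}$ are equal. We now choose the arcs and braids so that the knots differ.

Let $\Delta_i$ be a small disc which cuts across the $i$th band, outside the boxes, and meets $K_{0,0}$ in two points. Write $c_i$ for its boundary.

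\begin{theorem}\label{hyperbolic}
For any knot $J$ and any $d\ge1$ there are arcs $\tau_1,\tau_2$ satisfying (\ref{avoid}), and braids $\beta_1,\beta_2\in\Gamma^{(d)}$, such that the link $K_{0,0}\cup c_1\cup c_2$ is hyperbolic.
\end{theorem}

\subsection{Use of excellent $3$-manifolds}

A compact connected orientable $3$-manifold with non-empty boundary, other than a ball, is called \emph{excellent} if it is irreducible, boundary-irreducible, atoroidal and anannular. By Thurston's theorem \cite{Thurston} a link with excellent exterior is hyperbolic. We use three published results, stated here for orientable manifolds.

\begin{itemize}
\item[(M1)] \cite[theorem 1.1]{Myers}. Let $C$ be a non-empty compact proper $1$-manifold in a compact connected $3$-manifold, which meets each boundary sphere in at least two points. Then $C$ is homotopic, with its ends fixed, to a proper $1$-manifold with excellent exterior.

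\item[(M2)] \cite[lemma 2.1]{Myers}. Let $Z'$ be given by cutting a compact connected $3$-manifold $Z$ along a compact proper two-sided surface $F$, and let $F'\subset\partial Z'$ consist of the two copies of $F$. Suppose that each component of $Z'$ is excellent, that $F'$ and the closure of $\partial Z'-F'$ are incompressible in $Z'$, and that each component of $F$ has negative Euler characteristic. Then $Z$ is excellent.

\item[(SW)] \cite[theorem 3.4]{SW}. Let $Z$ be excellent, with connected boundary of genus at least $2$. Call an essential simple closed curve in $\partial Z$ \emph{degenerating} if attaching a $2$-handle along it gives a manifold which is not excellent. Up to isotopy there are only finitely many separating degenerating curves. With finitely many exceptions, each non-separating degenerating curve lies in a once-punctured torus bounded by a separating degenerating curve.
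\end{itemize}

In the terminology of \cite{SW} the last statement says that there are finitely many basic degenerating curves.

When the components of $Z'$ in (M2) are excellent, the surface $\partial Z'$ is incompressible. The two conditions of incompressibility then hold as soon as every curve of $\partial F'$ is essential in $\partial Z'$, and this is what we shall check.

\begin{lemma}\label{arcs}
The arcs $\tau_1,\tau_2$ can be chosen, subject to (\ref{avoid}), so that the exterior $Z_0$ of $G_0\cup\tau_1\cup\tau_2$ is excellent.
\end{lemma}

\begin{proof}
The disc $D_i$ meets the exterior of $G_0$ in a proper disc. Let $C_i$ be a product neighbourhood of this, which is a ball with two faces parallel to $D_i$. Let $C_0$ be the closure of the rest of the exterior. It is homeomorphic to the exterior of $J$, so it is connected and its boundary is a torus.

Take $\tau_1$ to start on the tube around $e_1$, to pass twice through $C_2$ from the first face to the second, and to finish on the tube around $e_1$, lying otherwise in $C_0$. Take $\tau_2$ similarly, with the indices $1$ and $2$ exchanged. This puts two arcs in each of $C_1$ and $C_2$, and six arcs in $C_0$. Apply (M1) in each of the three pieces, so that all three systems of arcs have excellent exterior. The new arcs still fit together to form $\tau_1$ and $\tau_2$, which we extend radially inside the tubes to end on $e_1$ and $e_2$. Since $\tau_i$ misses $C_i$, condition (\ref{avoid}) holds.

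Now $Z_0$ is the union of three excellent manifolds along four faces, each of which is a disc with two holes. In the boundary of any one of these three manifolds, a curve bounding a face is either the meridian of an arc or the rim of the face. The meridians are non-separating, as $\partial C_0$, $\partial C_1$ and $\partial C_2$ are connected. The rims are also non-separating, because on either side of a face there is an arc with just one end on that face. Hence (M2) applies.
\end{proof}

\subsection{Completing the construction}

\begin{lemma}\label{braids}
With the arcs of lemma \ref{arcs}, and any $d\ge1$, there are $\beta_1,\beta_2\in\Gamma^{(d)}$ for which $G(\beta_1,\beta_2)$ has excellent exterior.
\end{lemma}

\begin{proof}
Regard $Z_0$ as the closed complement of the handlebody $H$ formed by $N_1$, $N_2$ and a thin neighbourhood of $G_0$. Then $\Sigma=\partial N_1\cap Z_0$ is a sphere with four holes. Its boundary curves are meridians of edges in a graph with no free ends, so they are essential in $\partial Z_0$.

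For $\beta\in\Gamma$ the two strings of $\beta U$ are separated by a proper disc in $N_1$, whose boundary is a curve $\gamma_\beta\subset\Sigma$. This disc cuts $N_1$ into two balls, each containing one unknotted string. Cutting $H$ along it therefore leaves a regular neighbourhood of $G(\beta,1)\cup\tau_2$. The exterior of this graph is thus $Z_0$ with a $2$-handle attached along $\gamma_\beta$.

The essential non-peripheral curves in $\Sigma$ are classified by their slope in ${\mathbb Q}\cup\{\infty\}$, and we give the curve $\gamma_1$ for the identity braid the slope $\infty$. With a suitable sign convention $\sigma_1^2$ and $\sigma_2^2$ act on slopes by the matrices
\[ \begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\-2&1\end{pmatrix}. \]
These freely generate the principal congruence subgroup of level $2$ in $PSL(2,{\mathbb Z})$, and the stabiliser of $\infty$ in this subgroup is generated by the first of them. The stabiliser meets $\Gamma^{(1)}$ trivially, so the infinitely many braids $\beta\in\Gamma^{(d)}$ give curves $\gamma_\beta$ of different slopes.

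Two curves of different slopes fill $\Sigma$. As $\Sigma$ is an essential subsurface of $\partial Z_0$, they are not isotopic in $\partial Z_0$. Nor can they be isotoped into the same once-punctured torus, for then $\Sigma$ could be isotoped into it too, which is impossible since $\chi(\Sigma)=-2$. It follows from (SW) that only finitely many of the curves $\gamma_\beta$ are degenerating. We can then choose $\beta_1\in\Gamma^{(d)}$ so that the exterior $Z_1$ of $G(\beta_1,1)\cup\tau_2$ is excellent.

The same argument, applied to $Z_1$ and the box $N_2$, supplies $\beta_2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{hyperbolic}]
Choose the arcs and braids by lemmas \ref{arcs} and \ref{braids}. Let $Z$ be the exterior of $K_{0,0}\cup c_1\cup c_2$. Following the usual practice for such links, which goes back to Adams \cite{Adams}, we cut $Z$ along the two twice-punctured discs $\Delta_i\cap Z$. The result $Z'$ is the exterior of $K_{0,0}\cup\Delta_1\cup\Delta_2$.

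Let $a_i$ be the arc in which $\Delta_i$ meets the $i$th band, and let $S$ be the union of $K_{0,0}$ and the two bands. Both $K_{0,0}\cup\Delta_1\cup\Delta_2$ and $S$ collapse to $K_{0,0}\cup a_1\cup a_2$, in the second case by pushing each band in from its two ends. Pushing the bands in from their sides instead collapses $S$ to $G(\beta_1,\beta_2)$. Hence $Z'$ is homeomorphic to the exterior of $G(\beta_1,\beta_2)$, and is excellent.

The surface $\partial Z'$ has genus $3$. The copies of the punctured discs in it are bounded by meridians of $K_{0,0}$, which are non-separating, and by curves parallel to $c_1$ or $c_2$, each of which separates $\partial Z'$ into parts of genus $1$ and $2$. All these curves are essential, so $Z$ is excellent by (M2), and the link is hyperbolic.
\end{proof}

\begin{corollary}\label{main}
For any knot $J$ there are infinitely many hyperbolic knots, concordant to $J$ and of pairwise different volumes, which have the same Links--Gould polynomial.
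\end{corollary}

\begin{proof}
Use theorem \ref{hyperbolic} with any $d\ge6$. By theorem \ref{shared} the knots $K_{n,-n}$ all have the same Links--Gould polynomial. The exterior of $K_{n,-n}$ is given from $Z$ by Dehn filling along $c_1$ and $c_2$, with slopes $-1/n$ and $1/n$. By Thurston's Dehn surgery theorem \cite{ThurstonNotes} the knot $K_{n,-n}$ is hyperbolic for large $n$, and its volume is strictly less than that of $Z$ and converges to it as $n\to\infty$. These volumes therefore take infinitely many values.
\end{proof}

\section{Other invariants}

The knots of corollary \ref{main} are equally hard to separate by several other means.

\begin{theorem}\label{others}
Let $\beta_1,\beta_2\in\Gamma^{(d)}$. The Homfly polynomial of $K_{m,n}$ depends only on $m+n$, and so do the bigraded groups $\Kh(K_{m,n})$ and $\widehat{HFK}(K_{m,n})$ with coefficients in ${\mathbb Z}/2$. Every Vassiliev invariant of order less than $2^d$ takes the same value on $K_{m,n}$ as on $J$.
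\end{theorem}

\begin{proof}
For the Homfly polynomial take $V$ to be the vector module of $sl(N)_q$. Then $V\ot V^*=I\oplus A$, with $A$ simple and non-trivial. The proof of theorem \ref{shared} applies with $P=I$, where lemma \ref{invisible} is immediate. These invariants, for all $N$, determine the Homfly polynomial.

For the homology groups we use the results of Wang \cite{Wang} on a band sum of a split $2$-component link. He shows that adding full twists to the band leaves $\widehat{HFK}$ unchanged. He also shows that $\Kh$ is the direct sum of the homology of the connected sum of the two components and a further summand, which is shifted by a universal bidegree for each full twist.

Suppose that we omit the first band from $K_{m,n}$. Nothing then passes through $D_2$, so this disc and the second band can be retracted to $J$, leaving the split link $J\cup L_1$. Thus $K_{m,n}$ is a band sum of a split link along its first band, with connected sum $J$. The same holds for the second band. Applying Wang's results to each band in turn shows that $\widehat{HFK}(K_{m,n})$ is constant, and that $\Kh(K_{m,n})$ is the sum of $\Kh(J)$ and a fixed summand shifted $m+n$ times.

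Finally, $K_{m,n}(1,\beta_2)=J$, as we see by retracting the second band and then the first. The knot $K_{m,n}(\beta_1,\beta_2)$ differs from this by the insertion of the $2$-parallel of $\beta_1$. This pure $8$-braid lies in the $d$th derived subgroup of the pure braid group, and so in term $2^d$ of its lower central series. By Stanford's theorem \cite{Stanford}, inserting a braid from term $k$ of that series changes no Vassiliev invariant of order less than $k$.
\end{proof}

\begin{remark}
The arcs and braids in theorem \ref{hyperbolic} come from existence theorems, and I have no bound for the crossing numbers of the examples. Nor have I evaluated $\LG(K_{0,0})-\LG(J)$, so nothing is claimed about whether $\LG$ detects the unknot.
\end{remark}

\begin{remark}
The method does not settle the corresponding question for the Kauffman polynomial. There a band carries two non-trivial summands with different twists, and I know of no counterpart to lemma \ref{invisible} for either of them. The proof of that lemma rests on the equation $\delta^2=1$ for the vector module of $sl(2|1)$.
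\end{remark}

\end{document}
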